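\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bern}{Bern}
\DeclareMathOperator{\clip}{clip}

\title{Enlarging a Network without Detection:\\ Sample Amplification for Latent Space Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given one network on $n$ vertices from an unknown model, how many vertices can be added so that the result is close in total variation to a larger network from that model? For independent data this is Le Cam's problem of the information in additional observations, now also called sample amplification, and finite-dimensional models allow a constant fraction of the sample to be added. We show that networks obey a different law. For stochastic block models with a fixed number $k\ge2$ of blocks and edge probabilities of a common order, the answer is $\Theta(\sqrt n)$ at every density, from large constant degree to linear degree. The limit is forced by a detection transition whose window we show to be $\Theta(\sqrt n)$ vertices wide. For dense random dot product graphs with an arbitrary nondegenerate latent distribution, the answer is $n^{1/2+o(1)}$ in dimension two, $n^{1/4+o(1)}$ in dimension three, at most logarithmic in dimension four, and zero in higher dimensions. Both amplification procedures run in polynomial time.
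\end{abstract}

\section{Introduction}

A basic question in statistics is how much a few additional observations are worth. \citet{LeCam} measured their value by the \emph{deficiency}: the smallest total variation error with which $n+m$ observations can be simulated from $n$, without knowing the parameter. \citet{Mammen} proved that the deficiency is of order $m/n$ under general finite-dimensionality conditions. \citet{AGSV,AGHSV} studied the same quantity under the name \emph{sample amplification}, and found sharp rates in many high-dimensional models. For instance, a sample from an unknown distribution on $K$ symbols can be enlarged by order $n/\sqrt K$ points, even when $K$ is too large for the distribution to be learned. Amplification has since been used to estimate test errors without a holdout set \citep{FKMT}. All of these results concern independent observations.

The question is equally natural for networks. Predicting how a network would look at a larger size is one of the motivations for graphon models \citep{BC}, and there are several ways to generate a network from a single observed one. \citet{GS} resample vertices or simulate from a fitted block model. \citet{LL} resample spectral estimates of the latent positions, and prove convergence in a Wasserstein distance that counts mismatched edges. \citet{Regol} copy the neighborhoods of similar vertices. Guarantees for particular statistics or weak distances do not bound the deficiency, since two random graphs can agree on almost all edges and still have mutually singular laws. We know of no earlier result that determines the deficiency between two network sizes in a latent space model.

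We solve this problem for two standard models. For block models, the number of vertices that can be added is exactly of order $\sqrt n$ (Theorem~\ref{thm:sbm}). The analogue of Mammen's theorem is therefore false for networks, and it already fails for families of two models (Theorem~\ref{thm:window}). For $d$-dimensional random dot product graphs with degree of order $D$, the number is $n^{1+o(1)}D^{-d/4}$, rounded down, whenever $D^{d/2}\ge n$ (Theorem~\ref{thm:rdpg}). This range contains all dense graphs of dimension at least two.

\subsection{Hiding synthetic vertices}

A synthetic vertex needs a connection probability for every existing vertex. Each of these $n$ probabilities must be estimated, and the errors add up to a divergence of constant order even in the simplest models. Thus a test that is told which vertex is synthetic has nontrivial power. For independent data, \citet{AGSV,AGHSV} dilute such errors by shuffling synthetic points among real ones. In a network the shuffled objects share edges, and the estimates used for one vertex depend on the others. We handle this by setting aside a group of \emph{anchor} vertices and describing every other vertex by its edges to the anchors. Lemma~\ref{lem:shuffle} then shows that the dependence does not prevent the dilution.

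\subsection{Why the rate for independent data fails}

A new vertex tells us something about the latent variables of all the old ones. In a block model with one small community, this can trigger an abrupt transition, in which labels that were invisible become recoverable together. The location of this first-order transition is known to leading order; see \citet{CLM} and \citet{Barbier}, and \citet{EKJ} for finite-size corrections away from such transitions in a Gaussian model. We need to locate it within $O(\sqrt n)$ vertices. We do so without a formula, by defining the critical point through the mean of a restricted log-likelihood.

Section~\ref{sec:prelim} introduces the models and the deficiency. Section~\ref{sec:sbm} treats block models and Section~\ref{sec:rdpg} treats dot product graphs. Section~\ref{sec:disc} lists what remains open. The longer proofs are in the appendices.

\section{Background and Preliminaries}\label{sec:prelim}

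\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\cdot\|_F$ for the Frobenius norm. The letters $c,C$ stand for positive constants that may differ between occurrences and never depend on $n$, on the density, or on the unknown model. For a vector $q$, $\Bern(q)$ is the product of Bernoulli laws with means $q_u$. If all $p_u\in[\rho/8,7\rho/8]$ with $\rho\le1$, then
\begin{equation}\label{eq:chi}
1+\chi^2\big(\Bern(q)\,\|\,\Bern(p)\big)=\prod_u\Big(1+\frac{(q_u-p_u)^2}{p_u(1-p_u)}\Big)\le\exp\big(64\|q-p\|^2/\rho\big).
\end{equation}
We let $\clip$ denote coordinatewise projection onto $[\rho/4,3\rho/4]$.

\subsection{Latent space models}

\begin{definition}[Latent space model]
A model $\theta$ consists of a distribution $F$ on a space $\mathcal X$ and a symmetric measurable function $W:\mathcal X^2\to[1/4,3/4]$. Given a density $\rho\in(0,1]$, draw $x_1,\dots,x_n$ independently from $F$, and join each pair $i<j$ independently with probability $\rho W(x_i,x_j)$. The law of the resulting graph on $[n]$ is $P^n_\theta$.
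\end{definition}

The density $\rho$ is known and may depend on $n$, but the same $\rho$ is used when we compare sizes $n$ and $n+m$. Expected degrees have order $D=n\rho$. We consider three classes.
\begin{itemize}
\item $\cB_k$ consists of the \emph{stochastic block models}, with $\mathcal X=[k]$. The block probabilities and $W$ are otherwise arbitrary. We assume no separation between blocks and no minimal block size.
\item $\cR_{d,\gamma}$ consists of the \emph{random dot product graphs}, with $\mathcal X\subset\R^d$, $W(x,y)=x^\top y$ and $\int xx^\top dF\succeq\gamma I$. No smoothness of $F$ is assumed.
\item $\cG$ consists of all models.
\end{itemize}

\subsection{Amplification and deficiency}

\begin{definition}[Amplification]
An amplifier $\mathcal A$ is a randomized map from graphs on $[n]$ to graphs on $[n+m]$. For a class $\Theta$, put
\[
\Delta(\Theta,n,m)=\inf_{\mathcal A}\sup_{\theta\in\Theta}\TV\big(\mathcal AP^n_\theta,\,P^{n+m}_\theta\big),
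\qquad
M_\epsilon(\Theta,n)=\sup\{m\ge0:\Delta(\Theta,n,m)\le\epsilon\}.
\]
\end{definition}

This is Le Cam's deficiency. It is nondecreasing in $m$, since vertices can be deleted. An amplifier may alter the observed graph in any way, and our lower bounds allow for this. The amplifiers we construct only add vertices and relabel. By the triangle inequality, any $\theta,\theta'\in\Theta$ satisfy
\begin{equation}\label{eq:two}
\TV(P^{n+m}_\theta,P^{n+m}_{\theta'})\le\TV(P^n_\theta,P^n_{\theta'})+2\Delta(\Theta,n,m).
\end{equation}

\section{Amplifying Block Models}\label{sec:sbm}

\subsection{A shuffling lemma for networks}

Suppose each vertex carries a \emph{mark} in a space $\Xi$. In our applications a mark contains the latent variable and the edges to the anchors. Let $\mu,\nu$ be laws on $\Xi$, and let $p:\Xi^2\to[\rho/4,3\rho/4]$ be symmetric. We compare two laws of a marked graph on $[H]$. In both, the marks $\xi_i$ are independent, and the edges are independent given the marks.
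\begin{itemize}
\item Under $\PP$, all marks have law $\mu$ and the edge probabilities are $p_{ij}=p(\xi_i,\xi_j)$.
\item Under $\QQ_S$, where $S\subset[H]$ and $|S|=m$, marks have law $\nu$ on $S$ and $\mu$ elsewhere. The edge probabilities $q^S_{ij}$ are functions of the marks.
\end{itemize}
Let $\QQ$ be the average of $\QQ_S$ over all $S$.

\begin{lemma}\label{lem:shuffle}
Suppose that $1+\chi^2(\nu\|\mu)\le\Gamma$, and that some $\psi:\Xi\to[0,\infty)$ satisfies
\[
\int\psi^2\,d\mu\le\frac{\Lambda\rho}H,\qquad
|q^S_{ij}-p_{ij}|\le\one_{i\in S}\,\psi(\xi_j)+\one_{j\in S}\,\psi(\xi_i)\quad\QQ_S\text{-a.s.}
\]
For every $\delta>0$ there is $c=c(\Lambda,\delta)>0$ such that $\Gamma m^2\le cH$ implies $\TV(\QQ,\PP)\le\delta$.
\end{lemma}

The proof is in Appendix~\ref{apx:tech}. The lemma does not require synthetic vertices to be nearly genuine. A bounded divergence per vertex is enough to hide order $\sqrt H$ of them.

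\subsection{The procedure and its optimality}

Our amplifier for $\cB_k$ has four steps.
\begin{enumerate}
\item Let $\cI$ be a set of $\lfloor n/2\rfloor$ anchors, and call the other vertices the \emph{pool}. In the graph induced on $\cI$, delete all edges at vertices of degree above $t_0D$, where $t_0$ is a constant depending on $\epsilon$. Let $A'$ be the resulting adjacency matrix. Let $\Pi$ project onto its $k$ eigenvectors with the largest absolute eigenvalues, and put $\hat P=\Pi A'$.
\item Choose one anchor $u$ uniformly at random. Create $m$ vertices, whose edges to $\cI$ are drawn independently from $\Bern(\clip(\hat P_{\cdot u}))$.
\item For each pool or new vertex $j$, let $a_j\in\{0,1\}^{\cI}$ list its edges to $\cI$, and put $q_j=\clip((\Pi a_j)_u)$. Join a new vertex to a pool vertex $j$ with probability $q_j$. Join new vertices $i,j$ with probability $(q_i+q_j)/2$.
\item Permute the labels of the pool and new vertices uniformly at random.
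\end{enumerate}
The procedure does not try to recover the blocks, which may be impossible.

\begin{theorem}\label{thm:sbm}
Fix $k\ge2$ and $\epsilon\in(0,1/2)$. There are positive constants $c,C,D_0,n_0$ such that, whenever $n\ge n_0$ and $D_0\le D\le n$,
\[
c\sqrt n\le M_\epsilon(\cB_k,n)\le C\sqrt n .
\]
The procedure above attains the left-hand bound, for every $D\ge1$, in polynomial time.
\end{theorem}

The left-hand bound is proved in Appendix~\ref{apx:sbm}. The right-hand bound follows from \eqref{eq:two} and the next theorem, applied with $\eta<1/2-\epsilon$. Let $\theta_0$ be the Erd\H{o}s--R\'enyi model $W\equiv1/2$.

\begin{theorem}\label{thm:window}
For every $\eta>0$ there are $C,D_0,n_0$ with the following property. If $n\ge n_0$ and $D_0\le D\le n$, there exist $\theta\in\cB_2$ and $m\le C\sqrt n$ such that
\[
\TV(P^n_\theta,P^n_{\theta_0})\le\eta
\qquad\text{and}\qquad
\TV(P^{n+m}_\theta,P^{n+m}_{\theta_0})\ge1-\eta .
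\]
\end{theorem}

See Appendix~\ref{apx:window} for the proof. Conversely, \eqref{eq:two} and Theorem~\ref{thm:sbm} show that no test between two $k$-block models can go from nearly powerless at the optimum to nearly perfect within $o(\sqrt n)$ vertices. The window in Theorem~\ref{thm:window} thus has order exactly $\sqrt n$.

At bounded degree, the block structure is not needed.

\begin{corollary}
Fix $\epsilon\in(0,1/2)$ and a constant $D\ge D_0(\epsilon)$. Then $M_\epsilon(\cG,n)=\Theta(\sqrt n)$.
\end{corollary}

\begin{proof}
The upper bound holds because $\cB_2\subset\cG$. For the lower bound, give every pair containing a new vertex probability $\rho/2$, and shuffle all labels. Apply Lemma~\ref{lem:shuffle} with $\mu=\nu=F$, $H=n+m\le2n$, $\psi\equiv\rho/4$, $\Gamma=1$ and $\Lambda=D$.
\end{proof}

\begin{remark}[The cost of holding out vertices]
Take any procedure for inference about $\theta$ from $n+m$ vertices, with loss in $[0,1]$. Composing it with an amplifier gives a procedure for $n$ vertices, whose risk at each $\theta$ differs by at most the amplification error. For block models, holding out $o(\sqrt n)$ vertices is therefore asymptotically free in every such problem. By Theorem~\ref{thm:window}, holding out $C\sqrt n$ vertices can destroy almost all the power of the best test.
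\end{remark}

\section{Amplifying Random Dot Product Graphs}\label{sec:rdpg}

When the latent distribution is arbitrary, imitating a single vertex is wasteful, because few real vertices may resemble it. We instead use the resampling device of \citet{LL}: embed the graph spectrally, resample the estimated positions, and generate edges from their inner products.

Total variation calls for one more step. A vertex generated directly from an estimated position carries two layers of noise, while a real vertex carries one. We therefore generate its edges \emph{conditionally} on an approximately sufficient statistic of the vertex being imitated. Positions can be resolved at scale $D^{-1/2}$, so this statistic takes about $D^{d/2}$ values. These values play the role of the $K$ symbols in the rate $n/\sqrt K$. Appendix~\ref{apx:rdpg} gives the procedure in full and proves the following.

\begin{theorem}\label{thm:rdpg}
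For each $d\ge1$ there is $\gamma_d>0$ such that the following holds. Fix $\gamma\in(0,\gamma_d]$, $\epsilon\in(0,1)$ and $\kappa>0$. For all sufficiently large $n$ and all $\log^2n\le D\le n$,
\[
\Big\lfloor n^{-\kappa}\min\big\{\sqrt n,\;nD^{-d/4}\big\}\Big\rfloor
\le M_\epsilon(\cR_{d,\gamma},n)\le Cn\Big(\frac{\log n}D\Big)^{d/4}.
\]
The left-hand bound is attained in polynomial time.
\end{theorem}

\begin{corollary}
Let $D\asymp n^\beta$ with $\beta\le1$. If $2/d\le\beta<4/d$, then $M_\epsilon(\cR_{d,\gamma},n)=n^{1-\beta d/4+o(1)}$. If $\beta>4/d$, then $\Delta(\cR_{d,\gamma},n,1)\to1$, so that not even one vertex can be added.
\end{corollary}

The case $\beta=1$ gives the exponents for dense graphs. When $\beta d>2$, the $D^{d/2}$ resolvable positions outnumber the vertices. For $\beta d<4$, amplification remains possible even though most of these positions may never have been observed.

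\section{Discussion and Conclusion}\label{sec:disc}

Two different obstacles limit the enlargement of a network. Collective transitions cap block models at order $\sqrt n$ new vertices, although they have only finitely many parameters. Precise latent positions impose a further limit on dot product graphs, which depends on the dimension. In both cases a spectral estimate followed by shuffling reaches the limit.

Several cases are not settled here. The bounds in Theorem~\ref{thm:rdpg} do not match when $D^{d/2}$ is polynomially smaller than $n$, which includes $d=1$. Elsewhere they match up to a factor $n^{o(1)}$. Theorem~\ref{thm:sbm} is for fixed $k$, and we have not optimized its constants. Finally, all our models have edge probabilities of a common order. Zero probabilities would need a different argument, since one impossible edge can expose a synthetic vertex.

\appendix

\section{Technical Results}\label{apx:tech}

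Besides standard concentration inequalities, we use two published results.

The first is Theorem 2.1 of \citet{LLV}. Let $A$ be the adjacency matrix of a graph on $N$ vertices with independent edges of probabilities $p_{uv}$, and put $d_*=N\max p_{uv}$. With probability at least $1-1/N$, every matrix $A'$ obtained by deleting the edges at a set of at most $10N/d_*$ vertices satisfies $\|A'-\E A\|\le C(\sqrt{d_*}+\sqrt{d'})$. Here $d'$ is the maximal degree of $A'$.

The second is Lemma 5.4 of \citet{Tu}. For $X,Y\in\R^{N\times d}$, with $O$ ranging over orthogonal matrices,
\begin{equation}\label{eq:proc}
\min_O\|Y-XO\|_F^2\le\frac{\|YY^\top-XX^\top\|_F^2}{2(\sqrt2-1)\,\lambda_{\min}(X^\top X)}.
\end{equation}

\begin{lemma}\label{lem:spec}
Let $\cI$ contain $N\in[n/4,n]$ vertices, let $D\ge1$, and suppose $P=(\rho W(x_u,x_v))_{u,v\in\cI}$ has rank at most $k$. Define $A',\Pi,\hat P$ as in step 1 of Section~\ref{sec:sbm}. For every $\delta>0$ there are $t_0$ and $C=C(k,\delta)$ such that, for large $n$, with probability at least $1-\delta$,
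\[
\|\hat P-P\|_F^2+\|(I-\Pi)P\|_F^2\le CD .
\]
\end{lemma}

\begin{proof}
Condition on the latent variables. Each degree has mean and variance at most $d_*\le D$, so it exceeds $t_0D$ with probability at most $1/((t_0-1)^2d_*)$. For large $t_0$, Markov's inequality shows that at most $10N/d_*$ vertices are trimmed, with probability at least $1-\delta/2$. The diagonal of $P$ has norm at most $1$, so the result of \citet{LLV} gives $\|A'-P\|\le C\sqrt D$. By Weyl's inequality, $\|(I-\Pi)A'\|\le\|A'-P\|$. Hence $\hat P-P$ and $(I-\Pi)P$ have spectral norm at most $2\|A'-P\|$. Their ranks are at most $2k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shuffle}]
Put $t=\max\{1,5/\delta^2\}$, take $c\le1/t$, and write $\psi_j=\psi(\xi_j)$. Define
\[
G_S=\Big\{\sum_{j\notin S}\psi_j^2\le t\Lambda\rho,\quad\sum_{j\in S}\psi_j\le tm\sqrt{\Gamma\Lambda\rho/H}\Big\}.
\]
By Cauchy--Schwarz, $\int\psi\,d\nu\le\sqrt{\Gamma\Lambda\rho/H}$. Markov's inequality then gives $\QQ_S(G_S)\ge1-2/t$. On $G_S$ we have
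\[
\Big(\sum_{j\in S}\psi_j\Big)^2\le t^2c\Lambda\rho,\qquad\text{and hence}\qquad\sum_{j\in[H]}\psi_j^2\le2t\Lambda\rho .
\]
Let $L_S=d\QQ_S/d\PP$ and $f=d\nu/d\mu$. Integrating over the edges,
\[
\E_\PP[L_SL_{S'}\mid\xi]=\prod_{i\in S}f(\xi_i)\prod_{i\in S'}f(\xi_i)\prod_{i<j}\Big(1+\frac{(q^S_{ij}-p_{ij})(q^{S'}_{ij}-p_{ij})}{p_{ij}(1-p_{ij})}\Big).
\]
We have $p_{ij}(1-p_{ij})\ge\rho/16$. Where the first two products are nonzero, the hypothesis gives
\[
\sum_{i<j}|q^S_{ij}-p_{ij}|\,|q^{S'}_{ij}-p_{ij}|\le|S\cap S'|\sum_j\psi_j^2+\sum_{i\in S}\psi_i\sum_{j\in S'}\psi_j .
\]
The first two products have joint expectation at most $\Gamma^{|S\cap S'|}$. Therefore
\[
\E_\PP[L_SL_{S'}\one_{G_S\cap G_{S'}}]\le w^{|S\cap S'|}\exp(16t^2c\Lambda),\qquad w=\Gamma\exp(32t\Lambda).
\]
For independent uniform $S,S'$, expanding $w^{|S\cap S'|}=\sum_{U\subset S\cap S'}(w-1)^{|U|}$ shows that its mean is at most $(1+(w-1)m/H)^m\le\exp(wm^2/H)$.

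Let $\tilde L$ be the average of $L_S\one_{G_S}$ over $S$. For small enough $c$,
\[
\E_\PP\tilde L^2\le\exp\big(c\exp(32t\Lambda)+16t^2c\Lambda\big)\le1+1/t,\qquad\E_\PP\tilde L\ge1-2/t .
\]
Since $\tilde L\le d\QQ/d\PP$, we conclude that $\TV(\QQ,\PP)\le\E_\PP(1-\tilde L)_+\le\sqrt{5/t}\le\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sbm}}\label{apx:sbm}

It remains to analyze the procedure. Put $\delta=\epsilon/6$ and $N=|\cI|$. Let $\pi_b$ be the probability of block $b$, let $N_b$ be the number of anchors in it, and let $p_b=(\rho W(b,x_v))_{v\in\cI}$. Column $v$ of $P$ is $p_{x_v}$.

On the event of Lemma~\ref{lem:spec}, since $\|p_b\|^2\le D$,
\[
\sum_b(N_b+1)\|(I-\Pi)p_b\|^2\le CD .
\]
A binomial count satisfies $\E[N\pi_b/(N_b+1)]\le1$. So, with probability at least $1-\delta$, we have $N\pi_b\le k(N_b+1)/\delta$ for all $b$. On both events, $\sum_b\pi_b\|(I-\Pi)p_b\|^2\le C\rho$.

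Given the anchors, a real vertex has mark $(b,a)$ with $b\sim\pi$ and $a\sim\Bern(p_b)$. Call this law $\mu$. As $\Pi$ has rank $k$,
\[
\int\|\Pi a-p_b\|^2\,d\mu\le\sum_b\pi_b\|(I-\Pi)p_b\|^2+k\rho\le C\rho .
\]
Now use the uniform choice of $u$. Outside further events of total probability at most $3\delta$,
\[
\pi_{x_u}\ge\frac\delta k,\qquad\|\hat P_{\cdot u}-p_{x_u}\|^2\le C\rho,\qquad\int\big((\Pi a)_u-\rho W(b,x_u)\big)^2d\mu\le\frac{C\rho}n .
\]
The first bound holds because blocks of probability below $\delta/k$ have total probability below $\delta$. The other two follow from Markov's inequality.

Condition on $u$, the anchor labels and the anchor graph, and suppose all these bounds hold. For the analysis only, assign block $x_u$ to every new vertex. Its mark then has law $\nu=\delta_{x_u}\otimes\Bern(\clip(\hat P_{\cdot u}))$. Clipping does not increase any of the errors above, so \eqref{eq:chi} gives
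\[
1+\chi^2(\nu\|\mu)\le\pi_{x_u}^{-1}\exp\big(64\|\hat P_{\cdot u}-p_{x_u}\|^2/\rho\big)\le C .
\]
The function $\psi(b,a)=|\clip((\Pi a)_u)-\rho W(b,x_u)|$ satisfies both hypotheses of Lemma~\ref{lem:shuffle}, with $H=n-N+m\le n$ and $\Lambda\le C$.

The conditional law of the marked output is $\QQ$, and that of a real graph on $n+m$ vertices is $\PP$. For $m\le c\sqrt n$ they are within $\delta$. Discarding the latent labels and averaging over the conditioning gives total error at most $6\delta=\epsilon$. \qed

\section{Proof of Theorem~\ref{thm:window}}\label{apx:window}

Fix $\delta\in(0,1/20)$, and put
\[
\ell=1000/\delta,\qquad\alpha=e^{-\ell},\qquad\omega=\alpha\ell,\qquad p=\rho/2 .
\]
A labelling $\sigma$ is determined by a set $S(\sigma)$ through $\sigma_i=(\one_{i\in S(\sigma)}-\alpha)/\sqrt{\alpha(1-\alpha)}$. Under the prior $\pi$, each vertex belongs to the set independently with probability $\alpha$. Thus $\sigma_i$ has mean $0$ and variance $1$, and $|\sigma_i|\le\alpha^{-1/2}$. The entropy of one label is at most $\omega(1+1/\ell)$.

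For $\lambda\in[2.8\omega,\,4.01\omega]$, let $\beta=\sqrt{\lambda/n}$, and let $\theta$ have edge probabilities $p+\beta\sqrt{p(1-p)}\,\sigma_i\sigma_j$. Write $\E$ for expectation under this model and $\E_0$ for expectation under $\theta_0$. With $\bar A_{ij}=(A_{ij}-p)/\sqrt{p(1-p)}$, the likelihood ratio is
\[
L=\sum_\tau\pi(\tau)L_\tau,\qquad L_\tau=\prod_{i<j}(1+\beta\tau_i\tau_j\bar A_{ij}).
\]
Choose $\zeta\in(0,1/2)$ small in terms of $\delta$. Then choose $D_0$ so large that $|\beta\tau_i\tau_j\bar A_{ij}|\le\alpha^{-1}\sqrt{2\lambda/D}\le\zeta$ always holds. In particular $\theta\in\cB_2$. Below, $O(\zeta)$ hides only absolute constants, and $o(1)$ is uniform in $\lambda$ and $D\ge D_0$.

Consider one edge, and numbers $u,v$ with $|u\bar A|,|v\bar A|\le\zeta$. Since $\E_0\bar A=0$ and $\E_0\bar A^2=1$, Taylor expansion gives, for $s\in[0,1]$,
\begin{align}
\E_0(1+u\bar A)(1+v\bar A)&=1+uv,\label{eq:e1}\\
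\E_0(1+u\bar A)\log(1+v\bar A)&=\tfrac12\big(u^2-(u-v)^2\big)+O(\zeta)v^2,\label{eq:e2}\\
\log\E_0(1+u\bar A)^s(1+v\bar A)^s&\le s^2uv-\big(\tfrac12s(1-s)+O(\zeta)\big)(u^2+v^2).\label{eq:e3}
\end{align}
Also $\E_0(1+u\bar A)\log^2(1+v\bar A)\le Cv^2$.

Call $\sigma$ \emph{balanced} if $\big||S(\sigma)|-\alpha n\big|\le n^{2/3}$. In that case $\|\sigma\|^2=n+o(n)$. By \eqref{eq:e2} and Chebyshev's inequality, with probability $1-o(1)$ the true labelling is balanced and
\begin{equation}\label{eq:typ}
(\tfrac14-C_0\zeta)\lambda n\le\log L_\sigma\le t:=(\tfrac14+C_0\zeta)\lambda n,
\end{equation}
for an absolute constant $C_0$. Call $(\tau,A)$ \emph{typical} if $\tau$ is balanced and $\log L_\tau\le t$. We will also use the union bound
\begin{equation}\label{eq:prior}
\pi\{\tau:|S(\tau)\cap S(\sigma)|\ge j\}\le2^{|S(\sigma)|}\alpha^j .
\end{equation}

The proof is organized around the part of the likelihood near the true labelling,
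\[
Z=\sum_{\tau:\,\|\tau-\sigma\|^2\le n/4}\pi(\tau)L_\tau .
\]
The constraint is equivalent to $|S(\tau)\triangle S(\sigma)|\le\alpha(1-\alpha)n/4$. Let $\langle\cdot\rangle$ denote averaging over $\tau$ with weights proportional to the terms of $Z$.

\begin{lemma}\label{lem:tune}
There is a constant $x>0$ such that, for all large $n$, some $\lambda\in[2.8\omega,4.01\omega]$ satisfies
\[
\Pr\big(-2x\sqrt n\le\log Z\le-x\sqrt n/2\big)\ge1-\delta .
\]
\end{lemma}

\begin{proof}
We first show that $\Var(\log Z)\le Cn$, uniformly in $\lambda$. Given $\sigma$, resampling an edge changes it with probability at most $3p$. Such a change moves $\log Z$ by at most $C\beta/\sqrt p$. The Efron--Stein inequality bounds the conditional variance by $Cn^2\beta^2\le Cn$.

To control the dependence on $\sigma$, define $Z_{-i}$ and $\langle\cdot\rangle_{-i}$ on the graph without vertex $i$, keeping the radius $n/4$. Put $g(\tau_i)=\prod_{j\ne i}(1+\beta\tau_i\tau_j\bar A_{ij})$. Then
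\[
\alpha\langle g(\sigma_i)\rangle_{-i}\le Z/Z_{-i}\le\sum_{\tau_i}\pi(\tau_i)\langle g(\tau_i)\rangle_{-i}.
\]
For fixed $\sigma$ and $\tau$, averaging over the edges at $i$ gives $\E g\le C$ by \eqref{eq:e1} and $\E\log g\ge-C$ by \eqref{eq:e2}. These edges are independent of $\langle\cdot\rangle_{-i}$ given $\sigma$. So Jensen's inequality yields $|\E[\log Z-\log Z_{-i}\mid\sigma]|\le C$. Since $\E[\log Z_{-i}\mid\sigma]$ does not depend on $\sigma_i$, the function $\E[\log Z\mid\sigma]$ has bounded differences. Its variance is therefore at most $Cn$.

At $\lambda=4.01\omega$, keep only the term $\tau=\sigma$. By \eqref{eq:typ}, with probability $1-o(1)$,
\[
\log Z\ge n\omega\big(1.0025-1-1/\ell-O(\zeta)-o(1)\big)\ge cn .
\]
At $\lambda=2.8\omega$, let $\sigma$ be balanced. Every $\tau$ in the sum has $|S(\tau)\cap S(\sigma)|\ge(3/4-o(1))\alpha n$. Also $\E[L_\tau\one_{\log L_\sigma\le t}\mid\sigma]=\E_0[L_\tau L_\sigma\one_{\log L_\sigma\le t}]\le e^t$. By \eqref{eq:prior},
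\[
\E[Z\one_{\log L_\sigma\le t}\mid\sigma]\le\exp\big\{n\omega\big(0.7-0.75+1/\ell+O(\zeta)+o(1)\big)\big\}.
\]
So $\log Z\le-cn$ with probability $1-o(1)$.

In view of the variance bound, $\E\log Z$ is at most $-cn$ at one endpoint and at least $cn$ at the other. It is continuous in $\lambda$. For any fixed $x$ and large $n$, it therefore equals $-x\sqrt n$ at some $\lambda$. Chebyshev's inequality gives the claim when $x$ is large enough.
\end{proof}

Fix this $\lambda$ for the rest of the proof.

\begin{lemma}\label{lem:before}
For large $n$, $\TV(P^n_\theta,P^n_{\theta_0})\le C_1\sqrt\delta$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
We use the truncated second moment method, as in \citet{AV} and \citet{PWB}. Let $L^{\rm at}$ be the part of $L$ coming from those $\tau$ for which $(\tau,A)$ is not typical. Then $\E[L^{\rm at}/L]=\E_0L^{\rm at}=o(1)$, because $\E_0L^{\rm at}$ is the probability that the true pair is not typical.

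Put $q=\sigma^\top\tau/n$. For balanced $\sigma,\tau$,
\[
|S(\sigma)\cap S(\tau)|=\alpha n\big(\alpha+(1-\alpha)q\big)+o(n),\qquad\|\sigma-\tau\|^2=2n(1-q)+o(n).
\]
Thus $q\ge-\delta$, and $q\le0.9$ unless $\tau$ contributes to $Z$. When $\sigma$ is balanced, it follows that
\[
L\le L^{\rm at}+L^{\rm lo}+L^{\rm mid}+Z .
\]
Here $L^{\rm lo}$ collects the terms with $|q|\le\delta$, and $L^{\rm mid}$ collects the typical terms with $\delta<q\le0.9$.

\emph{Intermediate overlaps.} For balanced $\sigma,\tau$ and $s=1/(1+q^2)$, \eqref{eq:e3} gives
\begin{align*}
\E_0[L_\sigma L_\tau\one_{L_\sigma,L_\tau\le e^t}]&\le e^{2(1-s)t}\,\E_0(L_\sigma L_\tau)^s\\
&\le\exp\Big\{\lambda n\Big(\frac{(1-s)^2+s^2q^2}2+O(\zeta)+o(1)\Big)\Big\}\\
&=\exp\Big\{\lambda n\Big(\frac{q^2}{2(1+q^2)}+O(\zeta)+o(1)\Big)\Big\}.
\end{align*}
For $0\le q\le0.9$ we have $4.01\,q^2/(2(1+q^2))\le0.997q$. By \eqref{eq:prior}, the balanced $\tau$ with a given overlap $q\le1$ have prior mass at most $\exp\{n\omega(1/\ell-q+o(1))\}$. There are at most $(n+1)^2$ possible overlaps. Hence
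\[
\E[L^{\rm mid}\one_{(\sigma,A)\text{ typical}}]\le\exp\big\{n\omega\big(-0.003\delta+1/\ell+O(\zeta)+o(1)\big)\big\}=o(1).
\]

\emph{Small overlaps.} By \eqref{eq:e1}, $\E L^{\rm lo}\le\E[e^{\lambda nq^2/2}\one_{|q|\le\delta}]$, where $\sigma,\tau$ are independent draws from $\pi$. The variables $\sigma_i\tau_i$ are centered, have variance one and are bounded by $1/\alpha$. For $0\le y\le\delta$, Bennett's inequality gives
\[
\Pr(|q|\ge y)\le2\exp\Big\{-\frac{n\alpha y}2\log\Big(1+\frac y\alpha\Big)\Big\}\le2\exp\Big\{-\frac{n\omega y^2}{4\delta}\Big\}.
\]
The second step uses concavity of the logarithm and $\alpha\le\delta^2$. Integrating the tail,
\[
\E L^{\rm lo}\le1+\frac\lambda{\omega/(4\delta)-\lambda/2}\le1+40\delta .
\]

By these estimates and Lemma~\ref{lem:tune}, there is an event $G$ of probability at least $1-2\delta$ on which $(1-\delta)L\le L^{\rm lo}+\delta$. H\"older's inequality now bounds the Hellinger affinity:
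\[
\E_0\sqrt L=\E L^{-1/2}\ge\frac{\Pr(G)^{3/2}}{\E[L\one_G]^{1/2}}\ge(1-2\delta)^{3/2}\Big(\frac{1-\delta}{1+41\delta}\Big)^{1/2}.
\]
The claim follows from $\TV^2\le1-(\E_0\sqrt L)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Add $m=\lceil(2x+1)\sqrt n/(0.04\omega)\rceil$ real vertices, keeping $p$ and $\beta$ fixed. Let $L^+$ be the new likelihood ratio. Retain only those labellings that contribute to $Z$ on $[n]$ and equal the true labels on the new vertices. By Jensen's inequality, $\log L^+\ge\log Z+Y$, where
\[
Y=\sum_{i>n}\log\pi(\sigma_i)+\sum_{i>n}\sum_{j<i}\big\langle\log(1+\beta\sigma_i\tau_j\bar A_{ij})\big\rangle
\]
and $\tau_j=\sigma_j$ for $j>n$.

Condition on all labels and on the old graph, and suppose the old labelling $\sigma$ is balanced. The terms of the double sum are independent, with total variance $O(m)$. Those with $j>n$ have nonnegative means. For each $i>n$, by \eqref{eq:e2}, those with $j\le n$ have total mean
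\[
\frac{\beta^2\sigma_i^2}2\big\langle\|\sigma\|^2-\|\sigma-\tau\|^2+O(\zeta)\|\tau\|^2\big\rangle\ge\lambda\sigma_i^2\big(\tfrac38-O(\zeta)-o(1)\big).
\]
Apply the law of large numbers to the new labels, and use $3\lambda/8\ge1.05\omega$. With probability $1-o(1)$,
\[
Y\ge m\omega\big(1.05-1-1/\ell-O(\zeta)-o(1)\big)\ge0.04\,m\omega .
\]
By Lemma~\ref{lem:tune}, $\log L^+\ge\sqrt n$ with probability at least $1-\delta-o(1)$. Under $\theta_0$ this event has probability at most $e^{-\sqrt n}$, since $\E_0L^+=1$. So $\TV(P^{n+m}_\theta,P^{n+m}_{\theta_0})\ge1-2\delta$ for large $n$. Together with Lemma~\ref{lem:before}, this proves the theorem on taking $\delta$ small.
\end{proof}

\section{Proof of Theorem~\ref{thm:rdpg}}\label{apx:rdpg}

\subsection{The amplifier}

Set aside two disjoint sets of $h=\lfloor n/\log^3n\rfloor$ vertices, the \emph{templates} and the \emph{pool}. The remaining $N\ge n/2$ vertices form the anchor set $\cI$. Let $X$ be the matrix of anchor positions, whose rows have norm at most $\sqrt{3/4}$. Fix a small $\delta>0$.

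\emph{Embedding.} With probability $1-o(1)$ we have $X^\top X\succeq(\gamma N/2)I$. On the event of Lemma~\ref{lem:spec} with $k=d$, the matrix $\hat P$ then has $d$ positive eigenvalues, because $D\to\infty$. Write $\hat P=\rho\tilde Y\tilde Y^\top$, and project the rows of $\tilde Y$ onto the unit ball to obtain $Y$, with rows $y_u$. By \eqref{eq:proc}, after one rotation of all latent positions,
\begin{equation}\label{eq:emb}
\sum_{u\in\cI}\eta_u^2\le C/\rho,\qquad\text{where }\eta_u=\|x_u-y_u\|.
\end{equation}
In particular $Y^\top Y\succeq cNI$. The rotation depends only on the anchors. We condition on their positions and graph, assume these bounds, and write $F$ for the rotated distribution. If $Y$ is undefined or $Y^\top Y$ is singular, the amplifier may output anything.

\emph{Cells.} A real vertex at $x$ has anchor edges $a\sim P_x:=\Bern(\rho Xx)$. Put $\hat x(a)=\rho^{-1}(Y^\top Y)^{-1}Y^\top a$. By \eqref{eq:emb}, its bias is at most $C/\sqrt D$. Each coordinate is a sum of independent terms of size at most $C/D$, with total variance at most $C/D$. By Bernstein's inequality, for a suitable constant $C_2$,
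\[
P_x\big(\|\hat x(a)-x\|>R\big)\le n^{-10},\qquad R=C_2\sqrt{\log n/D}.
\]
Let $z(a)$ be the point nearest to $\hat x(a)$ among those points of the grid $(dD)^{-1/2}\mathbb Z^d$ that lie in the unit ball. Then $\|z(a)-x\|\le3R$ outside the same event.

For each grid point $z$, let $w^z_u$ be the projection of $z^\top y_u$ onto $[1/8,7/8]$, and define
\[
\hat P_z=\Bern(\rho w^z),\qquad v^z_u=\frac{y_u}{w^z_u(1-\rho w^z_u)},\qquad T_z(a)=\sum_{u\in\cI}v^z_u(a_u-\rho w^z_u).
\]
Partition $\{0,1\}^{\cI}$ into \emph{cells} according to the value of $\big(z(a),\lfloor R\,T_{z(a)}(a)\rfloor\big)$, with the floor taken coordinatewise. Write $J(a)$ for the cell of $a$. For a cell $J$ with grid point $z$, put $Q_J=\hat P_z(\cdot\mid J)$.

\emph{New vertices.} For each new vertex independently, choose a uniform template, let $J$ be the cell of its anchor edges, and draw the new anchor edges from $Q_J$. Next, join a new vertex with anchor edges $a$ to each template, pool or new vertex with anchor edges $a'$, independently with probability $\clip(\rho\,z(a)^\top z(a'))$. Finally, shuffle the labels of the pool and new vertices.

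\subsection{Analysis of the amplifier}

If $\|x-z\|\le3R$, then
\begin{equation}\label{eq:w}
|x^\top x_u-w^z_u|\le3R+\eta_u .
\end{equation}
With \eqref{eq:emb}, this shows that the mean of $T_z$ under $P_x$ has norm at most $CDR$. Apply Bernstein's inequality and a union bound over these $z$. With probability at least $1-n^{-10}$, all of them satisfy $R\|T_z(a)\|\le C\log n$. Call a cell \emph{regular} if it meets this bound at its own grid point. The number of regular cells is at most $K=CD^{d/2}\log^dn$.

Call a pair $(x,J)$ \emph{good} if $J$ is regular, its grid point is within $3R$ of $x$, and $P_x(J)\ge n^{-d-10}$. For every $x$ in the support of $F$, the pair $(x,J(a))$ is good with $P_x$-probability at least $1-3n^{-10}$.

\begin{lemma}\label{lem:cell}
For large $n$, every good pair satisfies $1+\chi^2\big(Q_J\,\|\,P_x(\cdot\mid J)\big)\le n^\kappa$ and $\hat P_z(J)\ge n^{-C}$, where $z$ is the grid point of $J$.
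\end{lemma}

\begin{proof}
We have $x^\top x_u-w^z_u=(x-z)^\top y_u+O(\eta_u)$. This is immediate when $w^z_u=z^\top y_u$. Otherwise $|x^\top x_u-z^\top y_u|\ge1/8$, which forces $\eta_u\ge1/16$, and the statement is trivial.

The function $g(w)=\log(\rho w/(1-\rho w))$ has derivative $1/(w(1-\rho w))$. Its second derivative is bounded on $[1/8,7/8]$, uniformly in $\rho$. By \eqref{eq:w},
\[
g(x^\top x_u)-g(w^z_u)=(x-z)^\top v^z_u+r_u,\qquad|r_u|\le C(\eta_u+R^2).
\]
Thus $|r_u|\le C$ and $\rho\sum_ur_u^2\le C(1+DR^4)\le C$, where we used $D\ge\log^2n$. The variable $r(a)=\sum_ur_u(a_u-\rho x^\top x_u)$ therefore satisfies $\E_{P_x}e^{s|r|}\le C_s$ for every fixed $s>0$. Moreover,
\[
\log\frac{P_x(a)}{\hat P_z(a)}=\text{const}(x,z)+(x-z)^\top T_z(a)+r(a).
\]
On $J$, the middle term varies by at most $3\sqrt d$. For $s\ge2$, Jensen's inequality gives
\[
1+\chi^2\big(Q_J\|P_x(\cdot\mid J)\big)\le C\,\frac{\E_{P_x}[e^{-2r}\mid J]}{\E_{P_x}[e^{-r}\mid J]^2}\le C\,\E_{P_x}[e^{s|r|}\mid J]^{4/s}\le C\big(C_sn^{d+10}\big)^{4/s}.
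\]
This is at most $n^\kappa$ when $s$ is a large constant and $n$ is large.

Finally, \eqref{eq:chi}, \eqref{eq:emb} and \eqref{eq:w} give $1+\chi^2(P_x\|\hat P_z)\le\exp(C+CDR^2)\le n^C$. By Cauchy--Schwarz, $\hat P_z(J)\ge P_x(J)^2n^{-C}$, which proves the second bound.
\end{proof}

The second bound shows that rejection sampling draws from $Q_J$ in polynomial time. We stop after a sufficiently large polynomial number of trials, which adds $o(1)$ to the error.

Let $\mu_0$ be the law of $(x,a)$ for a real vertex, and let $\hat\mu(J)$ be the fraction of templates in cell $J$. For the analysis only, give a new vertex in cell $J$ a position drawn from $\mu_0(dx\mid J)$, independently of its edges. Given the templates, its pair $(x,a)$ has a law $\nu_0$ with
\[
\frac{d\nu_0}{d\mu_0}(x,a)=\frac{\hat\mu(J)}{\mu_0(J)}\cdot\frac{Q_J(a)}{P_x(a\mid J)},\qquad J=J(a).
\]
Let $\cU$ be the set of $(x,a)$ for which $(x,J(a))$ is good. Averaging over the templates and using Lemma~\ref{lem:cell},
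\begin{gather*}
\E\,\nu_0(\cU^c)=\mu_0(\cU^c)\le3n^{-10},\\
\E\int_\cU\Big(\frac{d\nu_0}{d\mu_0}\Big)^2d\mu_0\le n^\kappa\sum_{J\text{ regular}}\frac{\E\hat\mu(J)^2}{\mu_0(J)}\le n^\kappa\Big(1+\frac Kh\Big).
\end{gather*}
Condition also on the templates' positions, their anchor edges and the edges among them. With probability at least $1-\delta-o(1)$, all templates lie in $\cU$, $\nu_0(\cU^c)\le n^{-5}$, and the last integral is at most $n^\kappa(1+K/h)/\delta$. Assume this.

A full mark is $(x,a,b)$, where $b$ lists the edges to the templates. Let $\mu$ and $\nu$ be the real and synthetic laws of a full mark, each conditioned on $(x,a)\in\cU$. This conditioning changes both graph laws by $o(1)$ in total variation.

Between two vertices in $\cU$, the synthetic edge probability differs from $\rho x^\top x'$ by at most $6\rho R$. By \eqref{eq:chi}, the coordinate $b$ multiplies the second moment by at most $\exp(Ch\rho R^2)\le2$. Hence
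\[
1+\chi^2(\nu\|\mu)\le\Gamma:=Cn^\kappa(1+K/h).
\]
Let $m\le n^{-\kappa}\min\{\sqrt n,nD^{-d/4}\}$ and $H=h+m$. The constant function $\psi=6\rho R$ satisfies $H\psi^2\le\rho$ for large $n$, and
\[
\Gamma m^2/H\le Cn^{-\kappa}\log^{d+6}n\longrightarrow0 .
\]
Lemma~\ref{lem:shuffle} applies with $\Lambda=1$. The total error is at most $3\delta+o(1)$, and taking $\delta=\epsilon/4$ proves the left-hand bound of Theorem~\ref{thm:rdpg}. \qed

\subsection{The converse}

We encode a discrete sample in the latent positions. We then use the unseen-symbol obstruction of \citet{AGSV}, proving the version we need.

\emph{Encoding.} For $s\in[d]$, let $g_s=(2d)^{-1/2}\one+t_ds\,\mathbf e_s$, where $\mathbf e_s$ is a coordinate vector. Choose $t_d>0$ so small that all $g_s^\top g_{s'}$ lie in $[3/8,5/8]$. The matrix with rows $g_s$ is positive definite, so the $g_s$ form a basis. Put
\[
\bar g=\frac1d\sum_sg_s,\qquad\gamma_d=\lambda_{\min}\Big(\frac1d\sum_sg_sg_s^\top\Big)>0 .
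\]
The numbers $g_s^\top\bar g$ increase strictly with $s$. So there is $r_d>0$ such that the closed balls of radius $r_d$ around the $g_s$ have disjoint images under $x\mapsto x^\top\bar g$, and all inner products between their points lie in $[1/4,3/4]$.

Let $\cV$ consist of the points with norm at most $r_d$ and positive first coordinate in a cubic lattice of spacing $C_3\sqrt{\log n/D}$. Its size is $K\ge c(D/\log n)^{d/2}$, which tends to infinity. Given a distribution $q$ on $\cV\cup\{0\}$, take $x=g_s\pm v$. Here $s$ and the sign are uniform, $v\sim q$, and the three are independent. This model lies in $\cR_{d,\gamma_d}$, and $\E[x\mid s]=g_s$ for every $q$.

Consider a graph from this model on $n'\in[n,2n]$ vertices. Given $x_i$, the degree of $i$ is binomial with parameters $n'-1$ and $\rho x_i^\top\bar g$. The degrees therefore reveal all the indices $s_i$, with probability $1-o(1)$. Likewise, the number of neighbors of $i$ with index $s$ is binomial with parameters $n'-1$ and $\rho x_i^\top g_s/d$. By Bernstein's inequality, these counts determine every $x_i$ within $C\sqrt{\log n/D}$, with probability $1-o(1)$. For large $C_3$ they determine every $v_i$ exactly. This decoder does not depend on $q$.

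An amplifier for graphs thus gives an amplifier for independent samples from $q$: simulate a graph from $v_1,\dots,v_n$, amplify it, and decode. For $m\le n$ the error increases by $o(1)$.

\emph{Unseen symbols.} Fix $\delta<(1-\epsilon)/3$, and put $K_0=\lfloor\delta K\rfloor$ and $w=\min\{1,K_0/n\}$. Let $V$ be a uniformly random subset of $\cV$ of size $K_0$. Let $q$ give mass $w/K_0$ to each point of $V$, and mass $1-w$ to $0$. Write $N_j$ for the number of distinct nonzero values among $j$ draws. For $m\le n$, since $w/K_0\le1/n$,
\[
\E N_{n+m}-\E N_n=w\sum_{j=n}^{n+m-1}(1-w/K_0)^j\ge mw/16 .
\]
We also have $\Var N_j\le4(wn)^2/K_0$ for $j\le2n$. If $w<1$, the occupancy indicators are negatively correlated, so the variance is at most $K_0=(wn)^2/K_0$. If $w=1$, resampling one draw changes $N_j$ by at most one, and does so with probability at most $2j/K_0$. The Efron--Stein inequality then gives the bound $j^2/K_0$.

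Take $m=\lceil64n/\sqrt{\delta K_0}\rceil$, which is at most $n$ for large $n$. Let $N_*$ be the midpoint of the two means. By Chebyshev's inequality, each of the events $N_n<N_*$ and $N_{n+m}\ge N_*$ has probability at least $1-\delta$.

Consider the test that accepts a sequence if it has at least $N_*$ distinct nonzero values, all in $V$. It accepts a real sample of size $n+m$ with probability at least $1-\delta$. When $N_n<N_*$, an amplifier can pass only by outputting a nonzero value absent from its input. Given the input, $V$ is uniform among the sets of size $K_0$ containing the observed nonzero values. So the first new value lies in $V$ with probability at most $K_0/K\le\delta$. Averaged over $V$, the amplifier passes with probability at most $2\delta$.

Hence $\Delta(\cR_{d,\gamma},n,m)\ge1-3\delta-o(1)>\epsilon$ for large $n$. By monotonicity,
\[
M_\epsilon(\cR_{d,\gamma},n)\le m-1\le Cn(\log n/D)^{d/4},
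\]
which completes the proof of Theorem~\ref{thm:rdpg}. \qed

\end{document}
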